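\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\DEL}{\textsc{0/1/all Deletion}\xspace}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\all}{\mathbf{all}}
\newcommand{\problembox}[3]{
\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{#1}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} #2\\
\textbf{Question:} #3
\end{minipage}}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{0/1/all CSPs, Solution Covering, and Polynomial Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branching on half-integral LP relaxations gives FPT algorithms for many deletion problems.
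Iwata, Yamaguchi, and Yoshida unified these problems as \DEL, in which we delete at most $k$ variables to make a system of permutation and two-fan constraints satisfiable.
Kernelization has had no such general result.
The matroid method of Kratsch and Wahlstr\"om handles \textsc{Almost 2-SAT}, \textsc{Multiway Cut} with a fixed number of terminals, and \textsc{Group Feedback Vertex Set} over a fixed group.
To our knowledge, no polynomial kernel was known even for \textsc{Unique Label Cover} with three labels.

We prove that \DEL has a deterministic polynomial kernel for every fixed domain size.
In particular, the vertex and edge versions of \textsc{Unique Label Cover} have polynomial kernels for every fixed alphabet.
The kernel follows from an extension of the cut-covering lemma from graphs to satisfiable 0/1/all instances.
We also show that a maximum integral packing of conflicting paths can be found in polynomial time, as Iwata, Yamaguchi, and Yoshida conjectured.
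\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Kernels for Problems with Half-Integral LP Relaxations}

A \emph{kernel} for a problem with parameter $k$ is a polynomial-time algorithm that turns an instance into an equivalent one whose size depends only on $k$.
Every fixed parameter tractable (FPT) problem has a kernel, and the main question is whether its size can be made polynomial in $k$.

For cut and cycle-hitting problems, one of the most general sources of FPT algorithms is branching on a half-integral LP relaxation~\cite{IWY}.
Iwata, Yamaguchi, and Yoshida~\cite{IYY} expressed the main applications of this method as one problem, \DEL, and solved it in time $O(d^{2k}k)$ times the number of constraints, where $d$ is the domain size.

Several special cases have polynomial kernels.
Kratsch and Wahlstr\"om~\cite{KW14,KW20} obtained randomized kernels for \textsc{Odd Cycle Transversal}, \textsc{Almost 2-SAT}, \textsc{Node Multiway Cut} with a fixed number of terminals, and \textsc{Group Feedback Vertex Set} (\textsc{Group FVS}) over a fixed group.
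Koana and Kumabe~\cite{KK} recently made them deterministic.
Each of these problems is a case of \DEL with bounded $d$, but the proofs use either a Boolean domain or a symmetry of the labels.
Neither is available for \textsc{Unique Label Cover}, the problem underlying the Unique Games Conjecture.

We show that neither is needed: the whole framework has polynomial kernels as soon as the domain size is bounded.
Table~\ref{tab} lists the consequences.

\begin{table}[t]
\centering
\caption{Kernels for the parameter $k$. A dash means that we know of no earlier polynomial kernel. All our kernels are deterministic.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Problem & Existing kernel & This paper\\\hline
\DEL, fixed $d\ge3$ & --- & polynomial\\\hline
\textsc{Node Unique Label Cover}, fixed $|\Sigma|\ge3$ & --- & polynomial\\\hline
\textsc{Edge Unique Label Cover}, fixed $|\Sigma|\ge3$ & --- & polynomial\\\hline
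\textsc{Min-2-Lin}$(\mathbb F_q)$, fixed $q\ge3$ & --- & polynomial\\\hline
\textsc{Almost 2-SAT} & polynomial~\cite{KW20,KK} & special case\\\hline
\textsc{Node Multiway Cut}, fixed terminal count & polynomial~\cite{KW20,KK} & special case\\\hline
\textsc{Group FVS}, fixed group & polynomial~\cite{KW20,KK} & special case\\\hline
\end{tabular}
\end{table}

\subsection{\DEL and Our Results}

Each variable $u$ has a nonempty finite domain $D(u)$, whose elements are called \emph{labels}.
A \emph{0/1/all constraint}~\cite{CCJ} on two variables $u,w$ has one of the following forms.
\begin{enumerate}
\item A \emph{permutation constraint} $\pi(\varphi(u))=\varphi(w)$, for a bijection $\pi:D(u)\to D(w)$.
\item A \emph{two-fan} $(\varphi(u)=a)\vee(\varphi(w)=b)$.
\end{enumerate}
For a set $C$ of constraints, $C[U]$ is the set of those with both variables in $U$.

\problembox{0/1/all Deletion}
{Variables $V$ with domains of size at most $d$, a set $C$ of 0/1/all constraints (at most one on each pair of variables), an assignment $\varphi_A$ of a set $A\subseteq V$, and an integer $k$.}
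{Is there a set $X\subseteq V$ with $|X|\le k$ such that some assignment of $V\setminus X$ satisfies $C[V\setminus X]$ and agrees with $\varphi_A$ on $A\setminus X$?}

\noindent A set $X$ admitting such an assignment is a \emph{deletion set}.

\begin{theorem}\label{thm:kernel}
For every fixed $d\ge2$, \DEL has a deterministic kernel with $O(k^{c_d})$ variables and constraints, where $c_d=2^{O(d\log d)}$.
\end{theorem}

The core of the proof is a covering theorem (Theorem~\ref{thm:cover}).
Take a satisfiable 0/1/all instance and $m$ groups of unary constraints, each of which may be switched on or off.
We compute one set of $(mk\log n)^{c_d}$ variables, where $n$ is the instance size, that contains a minimum deletion set for each of the $2^m$ settings whose optimum is at most $k$.

The exponent $c_d$ is large, and we do not obtain a kernel polynomial in $k+d$.
Thus Theorem~\ref{thm:kernel} gives nothing new for problems whose encoding needs a growing domain, and the known kernels for the last three rows of Table~\ref{tab} are smaller than ours.

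Our second result concerns the dual side.
The algorithm of~\cite{IYY} packs \emph{conflicting paths} half-integrally (see Section~\ref{sec:basic} for the definition), and its authors conjectured that integral packing is tractable too.
A short reduction confirms this.

\begin{theorem}\label{thm:packing}
Given 0/1/all constraints as tables and a partial assignment $\varphi_A$, a maximum family of vertex-disjoint conflicting paths can be computed in polynomial time. Here $d$ need not be fixed.
\end{theorem}

\subsection{Related Work on Kernels for Cut Problems}

Chitnis et al.~\cite{CCHPP} showed that \textsc{Unique Label Cover} is FPT in $k+|\Sigma|$, and that it is W[1]-hard in $k$ alone.
So some dependence on the domain size is necessary.
The running time was improved in~\cite{IWY,IYY}.
Dabrowski et al.~\cite{DJOOW} studied the parameterized complexity of \textsc{Min-2-Lin} over various rings.

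Some problems with unbounded domains also have small kernels.
Hols and Kratsch~\cite{HK} gave a randomized polynomial kernel for \textsc{Subset FVS}.
Wahlstr\"om~\cite{W22} gave quasi-polynomial kernels for \textsc{Edge Multiway Cut} and \textsc{Group Feedback Edge Set}.
Eiben, Sharma, and Wahlstr\"om~\cite{ESW} obtained size $k^{O(\log k)}$ for \textsc{Node Multiway Cut} and $|\Gamma|^{O(1)}k^{O(\log k)}$ for \textsc{Group FVS}.
These quasi-polynomial kernels go through multiway cuts in undirected graphs, and they do not cover general permutations or two-fans.

On the negative side, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no polynomial kernel for \textsc{Directed Multiway Cut} with two terminals~\cite{CKPPW} or for \textsc{Directed FVS}~\cite{DFVS}.
Hence the combination of directed implications with multiway cuts in \DEL needs some care.

\subsection{Proof Sketch}

We first compute a set of $\mathrm{poly}(k)$ variables whose removal leaves a satisfiable instance.
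The labels of these variables act on the rest as switches.
Call a variable \emph{essential} if, for some setting of the switches, it lies in every minimum deletion set.
As in~\cite{KW20}, it suffices to find a small superset of the essential variables, because any other variable can be declared undeletable.

Suppose first that all constraints are permutations.
Fix a minimum solution $\varphi$ and a variable $v$ essential for its setting.
Given an assignment $\sigma$ satisfying the constraints, we expand the region where $\varphi=\sigma$ as far as possible without increasing the cost.
The expanded region cannot contain $v$.
Moreover, it is described by a flat of a fixed gammoid of small rank.
If we had $d$ pairwise disjoint satisfying assignments, their regions would cover all undeleted variables, and representative sets would isolate $v$.
But we have only one, and a second need not exist, even after deleting many variables.

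We therefore construct assignments only where they are needed.
Suppose that we have $j$ of them.
Outside their $j$ regions, $\varphi$ uses a new label, so the deleted variables meet every obstacle to a $(j+1)$-st assignment there.
We do not know $\varphi$.
However, by combining representative sets with multiplicative weights, we find one small set that meets these obstacles for all solutions at once.
After removing it, the component of every essential variable has a new assignment.
This can happen fewer than $d$ times, so eventually every essential variable has been removed.

With two-fans, an expansion may violate constraints far away.
We repair it by shrinking the set of variables that differ from the first assignment, that is, by moving to a closest cut.
The repair must not put $v$ back into the cut.
A hashing argument gives one gammoid of small rank that describes closest cuts avoiding any one prescribed variable.
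We use it first to bring all two-fans into a common form, and then to keep each expansion away from the two-fans that the repair cannot fix.

\subsection{Comparison to the Method of Kratsch and Wahlstr\"om}

From~\cite{KW20} we take the reduction to essential variables, the description of extremal cuts by gammoids, and the use of one gammoid for each label.
Their kernel for \textsc{Almost 2-SAT} also discards non-representative clauses by passing to a closest cut, and Section~\ref{sec:reduction} builds on that idea.
In their multiway and group problems, all the required assignments exist from the start.
The new parts here are the construction of the missing assignments (Lemmas~\ref{lem:hit} and~\ref{lem:canonical}) and the treatment of expansions that become feasible only after a repair (Lemmas~\ref{lem:closest} and~\ref{lem:section}).

We also use several standard techniques.
Representative sets are due to Lov\'asz~\cite{Lovasz} and Marx~\cite{Marx09}, and we use the deterministic version of~\cite{KK}.
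Our farthest sets are a form of important separators~\cite{Marx06}.
The reweighting is that of Clarkson~\cite{Clarkson} and Br\"onnimann and Goodrich~\cite{BG}.
The ball growing follows~\cite{GVY}, and was applied to unique games in~\cite{GT}.
Hashing modulo small primes goes back to~\cite{FKS}.

\subsection{Organization}

Section~\ref{sec:def} contains the definitions.
Sections~\ref{sec:cuts} and~\ref{sec:hit} develop the two tools, one for cuts and one for obstacles.
Section~\ref{sec:cover} proves the covering theorem, and Section~\ref{sec:kernel} derives the kernels.
Appendix~\ref{sec:packing} proves Theorem~\ref{thm:packing}.

\section{Definitions}\label{sec:def}

\subsection{Basic Notations}\label{sec:basic}

Except in the appendix, the bound $d\ge2$ on the domain size is a constant, and $k\ge1$.
Constant factors and running-time exponents may depend on $d$.
In size bounds, an exponent written as $O(1)$ is an absolute constant.
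For the instance at hand we put $n=|V|+|C|$ and $L=\lceil\log_2(dn)\rceil$, and we assume $k\le n$.
Intermediate instances may have several constraints on one pair of variables.

For a set $S$ of nodes in a digraph, $\partial S$ is the set of out-neighbors of $S$ that lie outside $S$.
An undirected graph is treated as a symmetric digraph.

A \emph{literal} is a pair $(u,a)$ with $a\in D(u)$.
It \emph{forces} $(w,b)$ through a constraint on $u,w$ if that constraint is a permutation taking $a$ to $b$, or a two-fan $(\varphi(u)=a')\vee(\varphi(w)=b)$ with $a'\ne a$.
If $(u,a)$ forces nothing through a constraint, then $\varphi(u)=a$ satisfies it regardless of $\varphi(w)$.
The \emph{implication digraph} has the literals as nodes and the forcing relation as arcs.

The \emph{primal graph} has an edge for each constraint.
For a walk $W$ in it and a label $a$ of its first variable, $C_W(a)$ is the label forced at its last variable by following $W$.
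If the forcing stops on the way, then $C_W(a)=\all$.
Given an assignment $\varphi_A$ of $A$, a walk $W$ from $s\in A$ to $t\in A$ is \emph{conflicting} if $C_W(\varphi_A(s))\notin\{\all,\varphi_A(t)\}$.
A \emph{conflicting path} is a conflicting walk with no repeated variable and no internal variable in $A$.

\begin{lemma}[{\cite[Lemma 1 and Corollary 1]{IYY}}]\label{lem:iyy}
The reverse of a conflicting walk is conflicting.
If two walks starting in $A$ force different labels at the same variable, then the first followed by the reverse of the second is conflicting.
\end{lemma}

The \emph{permutation graph} $G$ has an edge for each permutation constraint.
A \emph{section} of a set $O\subseteq V$ is an assignment of $O$ that satisfies the permutation constraints inside $O$.
If $G[O]$ is connected, two sections of $O$ that agree at one variable are equal.
In particular, a connected set has at most $d$ sections.

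\subsection{Switched Instances and Essential Variables}

\begin{definition}
A \emph{switched instance} consists of variables $V$, a set $Q\subseteq V$ of \emph{deletable} variables, 0/1/all constraints $C$, an assignment satisfying $C$, and $m\ge1$ sets of literals called \emph{switches}.
For a set $J$ of switches, the literals in the switches of $J$ are the \emph{pins} of $J$.

A \emph{$J$-solution} is a pair $(X,\varphi)$ such that $X\subseteq Q$, $\varphi$ is an assignment of $V\setminus X$ satisfying $C[V\setminus X]$, and $\varphi(u)=a$ for every pin $(u,a)$ of $J$ with $u\notin X$.
Its \emph{size} is $|X|$.

A variable $v$ is \emph{essential for $J$} if there is a $J$-solution of size at most $k$, and every minimum $J$-solution deletes $v$.
It is \emph{essential} if it is essential for some $J$.
\end{definition}

\subsection{Gammoids and Detectors}

A digraph with a set of designated \emph{sinks} defines a matroid on its nodes, called a gammoid.
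A set is independent if it can be linked to the sinks by node-disjoint paths, where paths of length zero are allowed.
We write $\cl$ for the closure, and a \emph{flat} is a closed set.
By Menger's theorem,
\begin{equation}\label{eq:span}
\text{if every path from $x$ to a sink meets $B$, then $x\in\cl(B)$.}
\end{equation}

\begin{definition}
A \emph{detector} on a finite set $\Omega$ is a digraph with sinks, together with a map $\nu$ from $\Omega$ to its nodes.
Its \emph{width} is the number of sinks.
It \emph{detects} $P\subseteq\Omega$ if $P=\{\omega\in\Omega\mid\nu(\omega)\notin F\}$ for some flat $F$.
\end{definition}

An intersection of flats is a flat, so any union of detected sets is detected.
This includes the empty set.
Composing $\nu$ with a map $f:\Omega'\to\Omega$ gives a detector for the preimages $f^{-1}(P)$; in particular, we can restrict a detector to a subset.
The \emph{trivial detector} on $\Omega$ has one isolated sink for each element, and it detects every subset.

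\begin{lemma}\label{lem:union}
Given detectors on $\Omega_1,\dots,\Omega_h$ and maps $f_i:\Omega_i\to\Omega$, we can construct a detector on $\Omega$ that detects $\bigcup_i f_i(P_i)$ whenever each $P_i$ is detected.
Its width is the sum of the given widths.
\end{lemma}
\begin{proof}
Take the disjoint union of the detectors.
For each $\omega\in\Omega$, add a node $\nu(\omega)$ with arcs to all nodes $\nu_i(\omega')$ with $f_i(\omega')=\omega$.
Let $F_i$ be the flat defining $P_i$, let $B_i$ be a basis of $F_i$, and let $F=\cl(\bigcup_i B_i)$.
If $\omega\notin\bigcup_i f_i(P_i)$, then $\nu(\omega)\in F$ by~\eqref{eq:span}.
Otherwise, some $B_i\cup\{\nu_i(\omega')\}$ with $f_i(\omega')=\omega$ and $\nu_i(\omega')\notin F_i$ is independent.
Then $\bigcup_iB_i\cup\{\nu(\omega)\}$ is independent, so $\nu(\omega)\notin F$.
\end{proof}

For example, fix any set of literals.
The set of variables carrying a pin of $J$ from this set is detected, for all $J$, by one detector of width $m$.

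We use the following result of Koana and Kumabe~\cite[Section 1]{KK}.
For fixed $c$, given a gammoid of rank at most $r$ by a digraph, and a family of $c$-tuples of its elements, one can deterministically compute in polynomial time a subfamily of at most $2r^c$ tuples with the following property.
For all independent sets $B_1,\dots,B_c$, if some tuple $(x_1,\dots,x_c)$ of the family has $x_i\notin\cl(B_i)$ for all $i$, then so does some tuple of the subfamily.
Applied to the disjoint union of $c$ detectors, this reads as follows.

\begin{lemma}[\cite{KK}]\label{lem:rep}
Let $c$ be fixed.
Given $c$ detectors on $\Omega$ of total width $r$ and a set $\Omega'\subseteq\Omega$, we can compute in polynomial time a set $\Omega^*\subseteq\Omega'$ with $|\Omega^*|\le2r^c$ such that the following holds.
If $P_i$ is detected by the $i$-th detector and $P_1\cap\dots\cap P_c$ meets $\Omega'$, then it meets $\Omega^*$.
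\end{lemma}

We call $\Omega^*$ a set of \emph{representatives} of $\Omega'$.

\section{Detecting Extremal Cuts}\label{sec:cuts}

This section constructs detectors for two kinds of extremal cuts.
Throughout, $H$ is a digraph with node set $N$, and $Q\subseteq N$ is a set of deletable nodes with $|Q|\le2^L$.

\subsection{Farthest Sets}

Let $B\subseteq N$ be a set of \emph{forbidden} nodes.
A set $S\subseteq N$ is \emph{admissible} if $S\cap B=\emptyset$ and $\partial S\subseteq Q$.
An admissible set $S$ is \emph{farthest} if every admissible $S'\supsetneq S$ has $|\partial S'|>|\partial S|$.
Every admissible set $R$ is contained in a farthest set $S$ with $|\partial S|\le|\partial R|$: take a maximal admissible superset satisfying this inequality.
We call such an $S$ an \emph{expansion} of $R$.

If $\partial R\subseteq X\subseteq Q$ and $S$ is an expansion of $R$, we put
\[
X[S]:=(X\setminus S)\cup\partial S .
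\]
Since $\partial R\subseteq X\cap(S\cup\partial S)$, we have
\begin{equation}\label{eq:move}
|X[S]|\le|X|,\qquad X[S]\subseteq Q\setminus S,\qquad X\subseteq S\cup X[S].
\end{equation}

\begin{lemma}\label{lem:farthest}
Given a detector $\Delta$ on $N$ of width $r$, we can construct in polynomial time a detector on $N$ of width $(k+1)r$ with the following property.
If $\Delta$ detects $B$, and $S$ is farthest for $B$ with $|\partial S|\le k$, then $N\setminus S$ is detected.
\end{lemma}
\begin{proof}
Take $k+1$ disjoint copies of $\Delta$.
For each $u\in N$, add a \emph{start node} $\hat u$.
Also add one \emph{transit copy} of $u$ if $u\in Q$, and $k+1$ transit copies otherwise.
From $\hat u$ and from every transit copy of $u$, add arcs to all transit copies of the out-neighbors of $u$, and to $\nu(u)$ in every copy of $\Delta$.
The new detector maps $u$ to $\hat u$.

Let $F$ be the flat defining $B$.
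Put $Y=\partial S$, and identify its members with their unique transit copies.
Let $F'$ be the closure of $Y$ together with all copies of $F$.
If $u\in S$, a path from $\hat u$ to a sink that avoids $Y$ enters a copy of $\Delta$ at $\nu(u')$ for some $u'\in S$.
As $u'\notin B$, we have $\nu(u')\in F$.
Hence $\hat u\in F'$ by~\eqref{eq:span}.

Now let $u\notin S$.
We claim that there are $|Y|+1$ disjoint paths from $Y\cup\{\hat u\}$ to start nodes or transit copies of members of $B$.
Otherwise, a set $M$ with $|M|\le|Y|\le k$ meets all such paths.
Let $M_0$ be the set of members of $Q$ whose transit copy is in $M$.
Every node outside $M_0$ has a transit copy outside $M$.
Put $S_1=S$ if $\hat u\in M$, and $S_1=S\cup\{u\}$ otherwise.
Let $S'$ be the smallest superset of $S_1$ with $\partial S'\subseteq M_0$.

Every node of $S'$ is reached from $S_1$ by a path whose nodes after the first avoid $S_1\cup M_0$.
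If such a path ended in $B$, it would yield a path from $Y\cup\{\hat u\}$ of the above kind that avoids $M$.
So $S'$ is admissible.
If $\hat u\notin M$, then $S'\supsetneq S$ and $|\partial S'|\le|Y|$.
If $\hat u\in M$, then $S'\supseteq S$ and $|\partial S'|<|Y|$.
Both contradict that $S$ is farthest, which proves the claim.

Assign a different copy of $\Delta$ to each of these paths.
A path ending at a node for $b\in B$ continues to $\nu(b)$ in its copy.
Since $\nu(b)\notin F$, it can be linked to the sinks there together with a basis of $F$.
Thus $\hat u$, $Y$, and bases of all copies of $F$ form an independent set, and $\hat u\notin F'$.
\end{proof}

\subsection{Closest Cuts Avoiding a Node}

For a set $\Sigma\subseteq N$ of \emph{sources} and $Y\subseteq N$, let $R(Y)$ be the set of nodes reachable from $\Sigma\setminus Y$ in $H-Y$.
The point of the next lemma is that the detector does not depend on $v$.

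\begin{lemma}\label{lem:closest}
Given a detector $\Delta$ on $N$ of width $m$, we can construct in polynomial time a detector on $N$ of width $m(kL)^{O(1)}$ with the following property.
Let $\Delta$ detect $\Sigma$, and let $Q'$ be $Q$ or $Q\setminus\{v\}$ for some $v\in Q$.
Then for every $Y'\subseteq Q'$ with $|Y'|\le k$, there is $Y\subseteq Q'$ such that $|Y|\le|Y'|$, $R(Y)\subseteq R(Y')$, and $R(Y)$ is detected.
\end{lemma}
\begin{proof}
For each $u\in N$, add an undeletable node $u^\circ$ and an arc $u\to u^\circ$.
For $Y\subseteq N$, let $S(Y)$ be the set of nodes of the enlarged digraph that are neither in $Y$ nor reachable from $\Sigma\setminus Y$ avoiding $Y$.
Then $u\in R(Y)$ if and only if $u^\circ\notin S(Y)$.
Now reverse all arcs, and take $\Sigma$ as the forbidden set.
In the reversed digraph, $\partial S(Y)=Y$ and $S(Y)\cap\Sigma=\emptyset$.

Let $S$ be an expansion of $S(Y')$ with $Q'$ as the deletable set, and put $Y=\partial S$.
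Then $Y\subseteq Q'$ and $|Y|\le|Y'|$.
Before the reversal, every path from $\Sigma$ to $S$ meets $Y$, so $S\subseteq S(Y)$.
Since $S$ is farthest, $S=S(Y)$.
Therefore $R(Y)\subseteq R(Y')$.

Number the members of $Q$ by distinct integers in $[0,2^L)$.
Let $\mathcal Q$ consist of $Q$ and all sets obtained from $Q$ by removing one residue class modulo one of the first $kL$ primes.
Then $|\mathcal Q|=(kL)^{O(1)}$.
We claim that $Y\subseteq Q''\subseteq Q'$ for some $Q''\in\mathcal Q$.
This is clear if $Q'=Q$.
Otherwise, $\prod_{y\in Y}|y-v|$ is a positive integer less than $2^{kL}$.
So one of the first $kL$ primes does not divide it, and we remove the class of $v$ modulo that prime.

The set $S$ is still farthest when $Q''$ is the deletable set.
Apply Lemma~\ref{lem:farthest} for each member of $\mathcal Q$, combine the detectors by Lemma~\ref{lem:union}, and compose with $u\mapsto u^\circ$.
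\end{proof}

\section{Hitting Obstacles}\label{sec:hit}

This section gives two algorithms based on multiplicative weights.
The first finds an approximate deletion set.
The second finds a small set that meets the relevant obstacles of exponentially many solutions at once.

\subsection{Preliminaries}

Both algorithms keep a weight $\mu(u)$ for every variable, initially $1$.
We write $W$ for the current total weight.

\begin{lemma}\label{lem:weights}
Suppose that in each of $4kL$ rounds we double the weights on a set of weight at most $W/(2k)$.
Then $W<2^{4L}$ throughout, and no set of at most $k$ variables meets all the doubled sets.
\end{lemma}
\begin{proof}
We have $W\le n(1+1/(2k))^{4kL}\le2^Le^{2L}<2^{4L}$.
A set of at most $k$ variables meeting all the doubled sets would contain a variable doubled at least $4L$ times.
\end{proof}

\begin{lemma}\label{lem:ball}
Consider a digraph with positive integer node weights $\mu$ of total at most $2^{5L}$, a node $s$, and $\delta>0$.
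We can find in polynomial time disjoint sets $I,Y$ such that $s\in I\cup Y$, $\partial I\subseteq Y$, $|Y|\le2\mu(I\cup Y)/\delta$, and every node of $I$ is reached from $s$ by a path in $I$ of weight at most $6L\delta$.
\end{lemma}
\begin{proof}
Let $\dist(u)$ be the minimum weight of a path from $s$ to $u$, not counting $u$.
For $\rho>0$, put
\[
I_\rho=\{u\mid\dist(u)+\mu(u)<\rho\},\qquad Y_\rho=\{u\mid\dist(u)<\rho\le\dist(u)+\mu(u)\}.
\]
The function $\vol(\rho)=\mu(I_\rho\cup Y_\rho)$ is nondecreasing and lies between $1$ and $2^{5L}$.
So $\vol((i+1)\delta)\le2\vol(i\delta)$ for some $i\in\{1,\dots,5L\}$.
The integral of $|Y_\rho|$ over $[i\delta,(i+1)\delta]$ is at most $\vol((i+1)\delta)$.
Hence some $\rho$ in this interval has $|Y_\rho|\le2\vol(\rho)/\delta$, and we return $I_\rho$ and $Y_\rho$.
\end{proof}

\subsection{Approximate Deletion Set}

\begin{lemma}\label{lem:approx}
Given 0/1/all constraints $C$ on $V$, we can in polynomial time either find a set $T$ of $O(kL)$ variables and an assignment satisfying $C[V\setminus T]$, or conclude that $C[V\setminus X]$ is unsatisfiable whenever $|X|\le k$.
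\end{lemma}
\begin{proof}
We run at most $4kL$ rounds.
A round starts with $U=V$, $T=\emptyset$, and $\delta=W/(24dkL)$, and repeats the following while $U\ne\emptyset$.
Pick $u\in U$.
For each $a\in D(u)$, apply Lemma~\ref{lem:ball} to the implication digraph of $C[U]$ with $s=(u,a)$, giving each literal the weight of its variable.
Let $I_a,Y_a$ be the result.

Suppose that every $I_a$ contains two literals of one variable.
The at most $2d$ paths to these literals involve a set of variables of weight at most $12dL\delta=W/(2k)$.
The constraints on this set are unsatisfiable, since every label of $u$ leads to a contradiction.
We double the weights on it and start the next round.

Otherwise, choose $a$ such that $I_a$ has at most one literal of each variable.
Move the variables of $Y_a$ from $U$ to $T$.
Give the remaining variables of $I_a$ their labels in $I_a$, and remove them from $U$.
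A literal of $I_a$ forces only literals of $I_a\cup Y_a$.
So every constraint of the current $C[U]$ at a newly assigned variable either has its other variable in $T$, or is satisfied regardless of later choices.

If $U$ becomes empty, then $|T|\le2dW/\delta=O(kL)$, and we return $T$ and the assignment.
If all rounds end with a doubling, Lemma~\ref{lem:weights} gives the second conclusion.
\end{proof}

\subsection{A Common Hitting Set}

A \emph{request} is a tuple $(u,\Lambda,u',\Lambda')$ with $\Lambda\subseteq D(u)$ and $\Lambda'\subseteq D(u')$, where possibly $u=u'$.
An \emph{obstacle} for it is a set $O$ that contains $u$ and $u'$, is connected in $G$, and has no section $\sigma$ with $\sigma(u)\in\Lambda$ and $\sigma(u')\in\Lambda'$.

\begin{lemma}\label{lem:hit}
Let $\Omega$ be an indexed family of requests, with a fixed number $c$ of detectors on $\Omega$ of total width $r\ge1$.
We can compute in polynomial time sets $Z\subseteq V$ and $\Omega^*\subseteq\Omega$, both of size $O(k^2L^2r^c)$, with the following property.
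Let $P=P_1\cap\dots\cap P_c$, where the $i$-th detector detects $P_i$.
If some set of at most $k$ variables meets every obstacle of every request in $P\cap\Omega^*$, then $Z$ meets every obstacle of every request in $P$.
\end{lemma}
\begin{proof}
We run $4kL$ rounds.
In round $t$, put $\delta=W/(24(2d+2)kLr^c)$.
Apply Lemma~\ref{lem:ball} to $G$, remove $I\cup Y$, and repeat until no variable is left.
Let $Z^t$ be the union of the sets $Y$.
Then $|Z^t|\le2W/\delta=O(kLr^c)$.
Each component of $G-Z^t$ is one of the sets $I$, so it has a rooted spanning tree whose root paths have weight at most $6L\delta$.

Call a request \emph{bad} if it has an obstacle disjoint from $Z^t$.
Equivalently, its two variables lie in one component of $G-Z^t$, and that component is an obstacle.
A bad request has a light obstacle, found as follows.
Each label of the root extends uniquely along the tree.
The resulting assignment misses $\Lambda$ or $\Lambda'$, or it violates some edge, in which case we select one such edge.
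The union of the root paths to $u$, $u'$, and the ends of the selected edges is an obstacle of weight at most $(2d+2)\cdot6L\delta$.

Let $\Omega^t$ be a set of representatives of the bad requests (Lemma~\ref{lem:rep}).
The union of their light obstacles has weight at most $2r^c(2d+2)\cdot6L\delta=W/(2k)$.
We double the weights on this union.
At the end, we return $Z=\bigcup_tZ^t$ and $\Omega^*=\bigcup_t\Omega^t$.

Suppose that a request in $P$ has an obstacle disjoint from $Z$.
It is bad in every round, so $P\cap\Omega^t\ne\emptyset$ for every $t$.
A set meeting all obstacles of the requests in $P\cap\Omega^*$ therefore meets every doubled set.
By Lemma~\ref{lem:weights}, it has more than $k$ variables.
\end{proof}

\section{Solution Covering}\label{sec:cover}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:cover}
Given a switched instance with $m$ switches and an integer $k$, we can deterministically compute in polynomial time a set $Q^*\subseteq Q$ of size $O((mkL)^{c_d})$, where $c_d=2^{O(d\log d)}$, with the following property.
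For every set $J$ of switches that has a $J$-solution of size at most $k$, some minimum $J$-solution deletes only variables of $Q^*$.
\end{theorem}

We compute a small superset of the essential variables.
Section~\ref{sec:canonical} does this for instances of a special form, and Section~\ref{sec:reduction} reduces the general case to that form.

\subsection{Grounded Instances}

Rename the labels so that the given satisfying assignment is $0$ everywhere.
Then every permutation takes $0$ to $0$, and every two-fan has the form $(\varphi(u)=0)\vee(\varphi(w)=b)$.
If $b=0$, we replace the two-fan by a new undeletable variable $z$ with domain $\{0,1,2\}$ and the constraints
\[
(\varphi(u)=0)\vee(\varphi(z)=1),\qquad(\varphi(w)=0)\vee(\varphi(z)=2).
\]
This does not change the deleted sets of the $J$-solutions.

We call the resulting instance \emph{grounded}.
Each of its two-fans is an \emph{arrow} $e=(u_e,w_e,b_e)$ with $b_e\ne0$, meaning that $\varphi(u_e)\ne0$ implies $\varphi(w_e)=b_e$.
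We call $u_e$ the \emph{tail} and $w_e$ the \emph{head}, and write $E$ for the set of arrows.

Let $H$ be the digraph on $V\cup E$ with arcs in both directions for each edge of $G$, and arcs $u_e\to e\to w_e$ for each arrow.
Only the nodes in $Q$ are deletable.
For a set $J$ of switches, the sources are the variables with a nonzero pin of $J$, and $R(Y)$ is defined as in Section~\ref{sec:cuts}.
The source sets are detected with width $m$.
We write $\Delta_R$ for the detector that Lemma~\ref{lem:closest} then provides.

In a $J$-solution $(X,\varphi)$, every variable in $R(X)$ has a nonzero label.
Conversely, only the reachable variables matter.

\begin{lemma}\label{lem:repair}
Let $Y\subseteq Q$, and let $\varphi$ be a section of $R(Y)\cap V$ that satisfies the pins of $J$ on this set.
Suppose that $\varphi(w_e)=b_e$ for every arrow $e\in R(Y)$ with $w_e\notin Y$.
Then extending $\varphi$ by $0$ gives a $J$-solution with deleted set $Y$.
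\end{lemma}
\begin{proof}
No edge of $G-Y$ leaves $R(Y)$, and all pins of $J$ outside $R(Y)\cup Y$ have label $0$.
An arrow with an undeleted tail either lies in $R(Y)$ or has its tail labeled $0$.
\end{proof}

\subsection{Canonical Instances}\label{sec:canonical}

\begin{definition}
A grounded instance is \emph{canonical} if every domain contains a label $\star\ne0$, every permutation takes $\star$ to $\star$, and $b_e=\star$ for every arrow $e$.
\end{definition}

In this subsection the instance is canonical.
Both constant assignments $0$ and $\star$ satisfy all constraints, and we begin by expanding these two labels.

\begin{lemma}\label{lem:base}
We can construct detectors $\Delta_\star$ and $\Delta_0$ on $V\cup E$, each of width $(k+1)m$, with the following property.
If $v$ is essential for $J$, there are a minimum $J$-solution $(X,\varphi)$ and sets $S_\star,S_0\subseteq(V\cup E)\setminus\{v\}$, whose complements are detected by $\Delta_\star$ and $\Delta_0$ respectively, such that:
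\begin{enumerate}
\item[(a)] every variable labeled $\star$ is in $S_\star$, and every variable labeled $0$ is in $S_0$;
\item[(b)] for every arrow $e\in S_\star$, either $w_e\in X$ or $\varphi(w_e)=\star$;
\item[(c)] for every arrow $e\notin S_\star$, either $u_e\in X$ or $\varphi(u_e)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(X',\varphi')$ be a minimum $J$-solution.
In $H$, forbid the variables that have a pin of $J$ with a label other than $\star$.
Consider the variables labeled $\star$ by $\varphi'$, together with the arrows whose tails are undeleted and nonzero.
This set is admissible, and its boundary lies in $X'$.
Let $S_\star$ be an expansion of it.
Put $X=X'[S_\star]$, and let $\varphi$ be $\star$ on $S_\star\cap V$ and $\varphi'$ on the other variables outside $X$.
This is well defined by~\eqref{eq:move}.

No edge of $G-X$ leaves $S_\star$, so $\varphi$ satisfies the permutation constraints.
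It satisfies the pins by the choice of the forbidden set.
Property (b) holds because $\partial S_\star\subseteq X$.
For (c), let $e\notin S_\star$ and $u_e\notin X$.
As $e$ is undeletable, $u_e\notin S_\star$.
Hence $\varphi(u_e)=\varphi'(u_e)$, which is $0$ because $e$ is not in the set we expanded.
By (b) and (c), all arrows are satisfied.
Thus $(X,\varphi)$ is a minimum $J$-solution.
So $v\in X$, and therefore $v\notin S_\star$.

Next, work in the reverse of $H$, and forbid the variables with a nonzero pin of $J$.
Consider the variables labeled $0$ by $\varphi$, together with $E\setminus S_\star$.
By (b) and (c), this set is admissible and its boundary lies in $X$.
Let $S_0$ be an expansion of it.
Delete $X[S_0]$, use $0$ on $S_0\cap V$, and use $\varphi$ elsewhere.
The pins and the permutation constraints hold as before.
Consider an arrow $e$ with both ends undeleted.
If $u_e\in S_0$, it is satisfied.
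Otherwise $e\notin S_0$, hence $w_e\notin S_0$, and both ends keep their labels.
So this is again a minimum $J$-solution, and $v\notin S_0$.

Property (a) holds by construction.
Both forbidden sets are detected with width $m$, so Lemma~\ref{lem:farthest} gives the detectors.
\end{proof}

For every pair $(J,v)$ with $v$ essential for $J$, we fix $X,\varphi,S_\star,S_0$ as in Lemma~\ref{lem:base}.
These are used only in the analysis.
We now expand a section that need not satisfy the arrows.

\begin{lemma}\label{lem:section}
Let $Z\subseteq V$, let $U$ be a union of components of $G-Z$, and let $\sigma$ be a section of $U$ that us-es neither $0$ nor $\star$.
We can construct a detector on $U$ of width $O((m+|Z|)(kL)^{O(1)})$ with the following property.
If $v\in U$ is essential for $J$, there is a detected set $P\ni v$ such that $\varphi(u)\ne\sigma(u)$ for all $u\in P\setminus X$.
\end{lemma}
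\begin{proof}
Restrict $\Delta_R$ to $E$, and let $E^+$ be the union of all its detected sets that are contained in $S_\star$.
Then $E^+$ is detected, and $E^+\subseteq S_\star$.
In the graph $G[U]$, we forbid a variable $u$ in each of the following cases.
\begin{enumerate}
\item $u$ has a pin of $J$ with a label other than $\sigma(u)$.
\item For some $z\in Z\setminus X$, the literal $(z,\varphi(z))$ forces a label other than $\sigma(u)$ at $u$ through a permutation constraint.
\item $u$ is the tail of an arrow in $E\setminus S_\star$.
\item $u$ is the head of an arrow in $E^+$.
\end{enumerate}
These four sets are obtained from the trivial detector on the switches, the trivial detector on the literals of $Z$, $\Delta_\star$, and $\Delta_R$, respectively.
By Lemma~\ref{lem:union}, the forbidden set is detected by a detector that does not depend on $(J,v)$.
Applying Lemma~\ref{lem:farthest} to it gives the required detector.

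The set $\{u\in U\setminus X\mid\varphi(u)=\sigma(u)\}$ contains no forbidden variable.
For cases 1 and 2 this holds because $\varphi$ is a $J$-solution, and for cases 3 and 4 it follows from (c) and (b).
Its boundary in $G[U]$ lies in $X$.
Let $S$ be an expansion of it in $G[U]$, and put $P=U\setminus S$.
It remains to prove $v\notin S$.

Suppose that $v\in S$.
Let $X'=X[S]$, so that $|X'|\le|X|$ and $v\notin X'$.
Let $\varphi'$ be $\sigma$ on $S$ and $\varphi$ on the other variables outside $X'$.
By cases 1 and 2, $\varphi'$ satisfies all pins and permutation constraints outside $X'$.
It may violate arrows.

\begin{claim}
Every variable in $R(X')$ is nonzero under $\varphi'$, and every arrow in $R(X')$ lies in $S_\star$.
\end{claim}
\begin{proof}
We use induction along a path from a source in $H-X'$.
A source has a nonzero pin, and permutations preserve being nonzero.
Consider an arc $u_e\to e$ with $\varphi'(u_e)\ne0$.
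If $e\notin S_\star$, then $u_e\notin S$ by case 3, and (c) gives $\varphi'(u_e)=\varphi(u_e)=0$, a contradiction.
Finally, consider an arc $e\to w_e$ with $e\in S_\star$.
If $w_e\in S$, its label is $\sigma(w_e)\ne0$.
Otherwise its label is $\star$ by (b).
\end{proof}

By Lemma~\ref{lem:closest}, there is $Y\subseteq Q\setminus\{v\}$ such that $|Y|\le|X|$, $R(Y)\subseteq R(X')$, and $\Delta_R$ detects $R(Y)$.
By the claim, $R(Y)\cap E\subseteq S_\star$, and hence $R(Y)\cap E\subseteq E^+$.

Let $e\in R(Y)$ be an arrow with $w_e\notin Y$.
Then $w_e\in R(Y)\subseteq R(X')$, so $w_e\notin X'$.
Also $w_e\notin S$ by case 4.
Therefore $\varphi'(w_e)=\varphi(w_e)=\star$.
Lemma~\ref{lem:repair}, applied to the restriction of $\varphi'$, gives a minimum $J$-solution that does not delete $v$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:canonical}
For a canonical instance, we can compute in polynomial time a set of size $O((mkL)^{2^{O(d\log d)}})$ that contains all essential variables.
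\end{lemma}
\begin{proof}
For $j=1,\dots,d$, we construct a set $Z_j\subseteq V$, a union $U_j$ of components of $G-Z_j$, sections $\sigma_0,\dots,\sigma_j$ of $U_j$ whose labels are pairwise distinct at every variable, and $j+1$ detectors on $U_j$.
We maintain the following invariant.
\begin{quote}
If $v\notin Z_j$ is essential for $J$, then $v\in U_j$.
Moreover, there are detected sets $P_0,\dots,P_j$, one for each detector, whose intersection $P$ contains $v$ and satisfies $\varphi(u)\notin\{\sigma_0(u),\dots,\sigma_j(u)\}$ for all $u\in P\setminus X$.
\end{quote}
By Lemma~\ref{lem:base}, we can start with $Z_1=\emptyset$, $U_1=V$, $\sigma_0=0$, and $\sigma_1=\star$.

Given stage $j$, associate with each $u\in U_j$ the request $(u,\Lambda_u,u,\Lambda_u)$, where
\[
\Lambda_u=D(u)\setminus\{\sigma_0(u),\dots,\sigma_j(u)\}.
\]
Apply Lemma~\ref{lem:hit} with the $j+1$ detectors.
Let $Z$ be the set of variables it returns, and put $Z_{j+1}=Z_j\cup Z$.
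Let $U_{j+1}$ be the union of those components of $G[U_j\setminus Z]$ that have a section different from $\sigma_0,\dots,\sigma_j$.
Choosing one such section on each component defines $\sigma_{j+1}$.
By connectivity, it differs from the earlier sections at every variable.
Restrict the earlier sections and detectors to $U_{j+1}$, and add the detector given by Lemma~\ref{lem:section} for $Z_{j+1}$, $U_{j+1}$, and $\sigma_{j+1}$.

To check the invariant, let $v\notin Z_{j+1}$ be essential for $J$, and let $P$ be its set at stage $j$.
If a connected set $O$ contains some $u\in P$ and avoids $X$, then $\varphi$ is a section of $O$ with $\varphi(u)\in\Lambda_u$.
So $X$ meets every obstacle of every request in $P$, and hence so does $Z$.
The component of $v$ in $G[U_j\setminus Z]$ is therefore not an obstacle for the request of $v$.
This means that $v\in U_{j+1}$, and Lemma~\ref{lem:section} supplies $P_{j+1}$.

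No variable has $d+1$ labels, so $U_d=\emptyset$.
Thus $Z_d$ contains every essential variable.

Let $r_j$ be the maximum of $mkL$, $|Z_j|$, and the total width at stage $j$.
Lemmas~\ref{lem:hit} and~\ref{lem:section} give $r_{j+1}=O(r_j^{\,j+O(1)})$, which yields the size bound.
There are only $d$ stages, each taking polynomial time.
\end{proof}

\subsection{Reduction to Canonical Instances}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Given a grounded instance, we can compute in polynomial time a set $Z\subseteq V$ and a canonical instance on $V\setminus Z$ with domain size at most $d+1$, such that every essential variable outside $Z$ is essential in the canonical instance.
Both $|Z|$ and the number of new switches are $O((mkL)^{O(1)})$.
\end{lemma}

The idea is as follows.
After we remove $Z$, the reachable arrows that enter one component of the permutation graph all agree with a single section.
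We rename that section to $\star$.
The section depends on the solution, but this dependence matters in only a few components, where we record it in the switches.

\subsubsection*{Construction}

We collect a set $E^*$ of \emph{kept} arrows in three steps.

\paragraph{(Step 1)}
For each pair $(e,f)\in E\times E$, take the request $(w_e,\{b_e\},w_f,\{b_f\})$.
Apply Lemma~\ref{lem:hit} with two detectors, namely $\Delta_R$ on each coordinate.
This defines $Z$.
Keep all arrows that occur in $\Omega^*$.

\medskip
From now on, a \emph{component} is a component of $G-Z$.
A \emph{trigger} is a switch or a literal of a variable in $Z$.
The \emph{ports} of a switch are its literals on $V\setminus Z$, and the ports of a literal are the literals it forces on $V\setminus Z$.
Ports of different triggers are regarded as different objects.

The \emph{inputs} of a component $K$ are the ports on $K$ and the arrows with head in $K$.
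An arrow $e$ stands here for the literal $(w_e,b_e)$.
Two inputs of $K$, possibly equal, \emph{clash} if no section of $K$ satisfies both.
A section of $K$ is determined by one literal, so a set of inputs without a clash is satisfied by a common section.

Combining $\Delta_R$ with the trivial detector on the triggers by Lemma~\ref{lem:union}, we obtain a detector on the set of all inputs.
It detects every set that consists of the ports of some triggers and the input arrows in a set detected by $\Delta_R$.

\paragraph{(Step 2)}
Initially all components are unmarked.
Repeat the following $k+1$ times.
Compute representatives of the clashing pairs in unmarked components, using the detector on inputs for each coordinate.
Mark the components of the representatives, and keep the arrows occurring in them.

\paragraph{(Step 3)}
For each marked component $K$ and each section $\sigma$ of $K$, consider the input arrows of $K$ that $\sigma$ satisfies.
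Keep a set of representatives of these arrows with respect to $\Delta_R$.

\medskip
The canonical instance has variables $V\setminus Z$ and deletable set $Q\setminus Z$.
We add a new label $\star$ to every domain, and extend every permutation by $\star\mapsto\star$.
Each arrow $e$ with both ends outside $Z$ is replaced by $(u_e,w_e,\star)$.
There are three kinds of switches.
\begin{enumerate}
\item[(i)] For each trigger, one switch contains its ports in unmarked components, with every nonzero label replaced by $\star$.
\item[(ii)] For each trigger, each marked component $K$, and each $\sigma$ that is a nonzero section of $K$ or the symbol $\bot$, one switch contains the ports of the trigger in $K$. The label of a port is replaced by $\star$ if $\sigma\ne\bot$ and $\sigma$ satisfies the port.
\item[(iii)] For each $e\in E^*$ with $u_e\notin Z$, one switch contains the single literal $(u_e,0)$.
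\end{enumerate}
The size bounds follow from Lemmas~\ref{lem:rep}, \ref{lem:closest}, and~\ref{lem:hit}.

\subsubsection*{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $v\notin Z$ be essential for $J$.
Throughout, $R(\cdot)$ refers to the given instance and to $J$.
Apply Lemmas~\ref{lem:closest} and~\ref{lem:repair} to a minimum $J$-solution.
This gives a minimum $J$-solution $(X,\varphi)$ such that $\Delta_R$ detects $R(X)$, and the nonzero variables are exactly those in $R(X)$.

The \emph{active} triggers are the switches in $J$ and the literals $(z,\varphi(z))$ for $z\in Z\setminus X$.
Their ports are also called active.
Call $Y\subseteq Q$ \emph{tame} if $\Delta_R$ detects $R(Y)$ and $R(Y)\cap E^*\subseteq R(X)$.
In particular, $X$ is tame.
A \emph{$Y$-input} is an active port or an input arrow in $R(Y)$.
Note that $\varphi$ satisfies every $X$-input whose variable is outside $X$.

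\begin{claim}\label{claim:tame}
Let $Y$ be tame, and let $K$ be a component.
\begin{enumerate}
\item Some section of $K$ satisfies all input arrows of $K$ in $R(Y)$.
\item If $K$ is unmarked, some section of $K$ satisfies all $Y$-inputs of $K$.
\item If $K$ is marked and a section of $K$ satisfies an input arrow in $R(Y)$, then it satisfies an input arrow in $R(X)$.
\end{enumerate}
\end{claim}
\begin{proof}
For the first statement, let $P$ be the set of pairs of arrows in $R(Y)$.
Each pair in $P\cap\Omega^*$ consists of arrows in $R(X)$, so $X$ meets all its obstacles.
By Lemma~\ref{lem:hit}, $K$ is not an obstacle for any pair in $P$.
Hence these arrows do not clash.

For the second, suppose that two $Y$-inputs clash in an unmarked component.
Then every repetition in Step 2 selects a clashing pair of $Y$-inputs.
These pairs lie in $k+1$ different components, and they consist of $X$-inputs because $Y$ is tame.
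So $X$ meets all $k+1$ components, a contradiction.

The third statement follows from Step 3 and tameness.
\end{proof}

For a marked component $K$, let $\sigma_K$ be the section satisfying its input arrows in $R(X)$.
If there are no such arrows, let $\sigma_K=\bot$.
Let $J'$ consist of the switches (i) of the active triggers, the switches (ii) of the active triggers with $\sigma=\sigma_K$, and the switches (iii) of the arrows in $E^*\setminus R(X)$.

\begin{claim}
There is a $J'$-solution with deleted set $X\setminus Z$.
\end{claim}
\begin{proof}
Start from $\varphi$.
In an unmarked component, replace each nonzero label by $\star$.
In a marked component $K$ with $\sigma_K\ne\bot$, replace the label of $u$ by $\star$ if it equals $\sigma_K(u)$.
This preserves the permutation constraints.
The active ports were changed by the same rule, so the pins from (i) and (ii) hold.
The pins from (iii) hold because the tail of an arrow outside $R(X)$ is deleted or zero.
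An arrow with a nonzero tail lies in $R(X)$, so its head, if outside $X\cup Z$, now has label $\star$.
\end{proof}

It remains to show that every $J'$-solution $(X',\varphi')$ with $|X'|\le|X\setminus Z|$ deletes $v$.
Suppose that $v\notin X'$.
Put $Y'=X'\cup(X\cap Z)$, and extend $\varphi'$ to $Z\setminus X$ by $\varphi$.

\begin{claim}\label{claim:reach}
Every variable in $R(Y')$ is nonzero under $\varphi'$.
Every arrow $e\in R(Y')$ with $w_e\in Z\setminus X$ has $\varphi(w_e)=b_e$.
Moreover, $R(Y')\cap E^*\subseteq R(X)$.
\end{claim}
\begin{proof}
Replacing a label by $\star$ does not change whether it is zero.
So undeleted sources are nonzero.
Consider a step from a nonzero variable $u$ to a variable $w$ in $H-Y'$, along a permutation constraint or an arrow.
\begin{itemize}
\item If $u,w\notin Z$, then $w$ is nonzero by the corresponding canonical constraint.
\item If $u,w\in Z$, then $\varphi$ satisfies the constraint.
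\item If $u\in Z$ and $w\notin Z$, then $w$ has a nonzero active port.
\item If $u\notin Z$ and $w\in Z$, then $(w,\varphi(w))$ does not force $(u,0)$, since that would be an active port. Thus $\varphi(w)\ne0$ for a permutation constraint, and $\varphi(w)=b_e$ for an arrow $e$.
\end{itemize}
Induction along paths proves the first two statements.
For the third, let $e\in R(Y')\cap E^*$, so that $\varphi'(u_e)\ne0$.
If $u_e\in Z$, then $\varphi(u_e)\ne0$, and hence $e\in R(X)$.
Otherwise, the switch (iii) of $e$ is not in $J'$, and again $e\in R(X)$.
\end{proof}

By Lemma~\ref{lem:closest}, there is $Y\subseteq Q\setminus\{v\}$ such that $|Y|\le|X|$, $R(Y)\subseteq R(Y')$, and $\Delta_R$ detects $R(Y)$.
By Claim~\ref{claim:reach}, $Y$ is tame.

For an unmarked component $K$, let $\tau_K$ be a section satisfying all its $Y$-inputs.
For a marked component $K$, let $\tau_K=\sigma_K$, or the zero section if $\sigma_K=\bot$.
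By Claim~\ref{claim:tame}, in both cases $\tau_K$ satisfies the input arrows of $K$ in $R(Y)$.
It also satisfies every active port in $K$ whose label was replaced by $\star$ in $J'$.

Define $\varphi''$ on $R(Y)\cap V$ from $\varphi'$ by replacing each label $\star$ at a variable $u\in K$ with $\tau_K(u)$.
Then $\varphi''$ satisfies the permutation constraints inside each component.
It also satisfies all active ports on its domain, with their original labels, and it agrees with $\varphi$ on $Z$.
Hence $\varphi''$ is a section of $R(Y)\cap V$ that satisfies the pins of $J$.

Let $e\in R(Y)$ be an arrow with $w_e\notin Y$, so that both its ends are in $R(Y)$.
We check that $\varphi''(w_e)=b_e$.
If $w_e\in Z$, this is Claim~\ref{claim:reach}.
If $u_e\in Z$ and $w_e\notin Z$, then $(w_e,b_e)$ is an active port.
If both ends are outside $Z$, then $\varphi'(w_e)=\star$, and this label was replaced by $\tau_K(w_e)=b_e$.
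Lemma~\ref{lem:repair} now gives a minimum $J$-solution that does not delete $v$, a contradiction.
\end{proof}

\subsection{Constructing the Covering Set}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Make the instance grounded, and apply Lemmas~\ref{lem:reduction} and~\ref{lem:canonical}.
The domain size grows to at most $d+2$, and $L$ grows by at most a constant factor.
We obtain a set of the stated size that contains all essential variables.

If this set contains $Q$, return $Q^*=Q$.
Otherwise, remove from $Q$ one variable outside the set, and start again.
The removed variable is not essential, so the minimum size of a $J$-solution is unchanged whenever it is at most $k$.
The process ends after at most $n$ repetitions.
\end{proof}

\section{Polynomial Kernels}\label{sec:kernel}

\subsection{Kernel for \DEL}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $k\ge|V|$, the answer is yes.
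If $2^k\le n$, the FPT algorithm of~\cite{IYY} solves the instance in polynomial time.
In both cases we output a trivial instance.
So we may assume that $k\le n$ and $L=O(k)$.

By Lemma~\ref{lem:approx}, we either reject, or obtain a set $T$ of size $O(k^2)$ and an assignment $\psi$ satisfying $C[V\setminus T]$.
Consider the switched instance with constraints $C[V\setminus T]$, in which all of $V\setminus T$ is deletable.
For each literal of a variable in $T$, one switch contains the literals it forces outside $T$.
One more switch contains the literals $(u,\varphi_A(u))$ for $u\in A\setminus T$.
Let $Q^*$ be the set from Theorem~\ref{thm:cover}, and put $Z=T\cup Q^*$.

If a deletion set of size at most $k$ exists, then one exists inside $Z$.
Indeed, we keep its deletions and labels on $T$.
We let $J$ consist of the switches of these labels and the switch of $\varphi_A$, and replace the rest by a minimum $J$-solution within $Q^*$.

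We now eliminate the variables outside $Z$.
If the primal graph has a conflicting walk avoiding $Z$, we reject.
Otherwise, we define a system of conditions on $Z$, in which a condition disappears when one of its variables is deleted.
\begin{enumerate}
\item For each $z\in A\cap Z$, require $\varphi(z)=\varphi_A(z)$.
\item For each walk $W$ from $s\in A\setminus Z$ to $z\in Z$ with no internal variable in $Z$, require $\varphi(z)=C_W(\varphi_A(s))$, unless the right side is $\all$.
\item For each walk $W$ from $z\in Z$ to $z'\in Z$ with no internal variable in $Z$, require $C_W(\varphi(z))\in\{\all,\varphi(z')\}$. Here $z=z'$ is allowed.
\end{enumerate}
A condition of the third kind is a permutation constraint if $W$ uses only permutations.
Otherwise, exactly one label of $z$ stops at the first two-fan of $W$, and all other labels give the same result.
The condition is then a two-fan or is always true; in the latter case we omit it.
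There are at most $(d+1)^d$ maps $C_W$ for each pair of ends.
We find them all by a graph search over pairs of a variable and such a map.
So the system has $O(|Z|^2)$ distinct conditions.

\begin{claim}
A set $X\subseteq Z$ is a deletion set if and only if the system is satisfiable after deleting $X$.
\end{claim}
\begin{proof}
The conditions are clearly necessary.
Conversely, take an assignment of $Z\setminus X$ satisfying them, and extend it by $\varphi_A$ to $A'=(Z\setminus X)\cup(A\setminus Z)$.
Suppose that some walk avoiding $X$ is conflicting for this assignment of $A'$.
A shortest one has no internal variable in $A'$.
If both its ends are in $Z$, it violates a condition of the third kind.
If one end is in $Z$, then it or its reverse violates a condition of the second kind.
If no end is in $Z$, we have already rejected.

So there is no such walk.
By Lemma~\ref{lem:iyy}, the walks from $A'$ avoiding $X$ force at most one label at each variable.
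Use these labels where they exist, and use $\psi$ on the remaining undeleted variables, all of which lie outside $T$.
A constraint at a variable with a forced label holds, because that label forces either nothing or the label of the other variable.
Every other constraint is satisfied by $\psi$.
\end{proof}

Finally, we write the system in the input format.
A condition $\varphi(z)=a$ becomes a new variable with prescribed label $a$, joined to $z$ by an equality constraint.
A condition on $z,z'$ becomes a path $z,p,p',z'$ through two new variables, with the condition on $z,p$ and equalities on the other two edges.
In both cases, deleting a new variable can be replaced by deleting $z$.
The resulting instance is equivalent to the input and has size $O(|Z|^2)$.
This proves the theorem, after enlarging $c_d$ by a constant factor.
\end{proof}

\subsection{Applications to Other Problems}

\problembox{Node Unique Label Cover}
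{A graph $G=(V,E)$, an alphabet $\Sigma$, a permutation $\pi_{uw}=\pi_{wu}^{-1}$ of $\Sigma$ for each edge $uw$, and an integer $k$.}
{Can we delete at most $k$ vertices and label the others by $\Sigma$ so that $\pi_{uw}(\varphi(u))=\varphi(w)$ on every remaining edge?}

\begin{corollary}
For every fixed $\Sigma$, \textsc{Node Unique Label Cover} has a deterministic polynomial kernel.
\end{corollary}
\begin{proof}
This is \DEL with $A=\emptyset$ and only permutation constraints on $\Sigma$.
The construction for Theorem~\ref{thm:kernel} preserves both properties.
\end{proof}

\textsc{Edge Unique Label Cover} is the variant in which we delete edges instead of vertices.
In \textsc{Min-2-Lin}$(\mathbb F_q)$, we are given linear equations over $\mathbb F_q$ with at most two variables each, and we ask whether deleting at most $k$ equations makes the system solvable.

\begin{corollary}
For every fixed $\Sigma$ and every fixed prime power $q$, \textsc{Edge Unique Label Cover} and \textsc{Min-2-Lin}$(\mathbb F_q)$ have deterministic polynomial kernels.
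\end{corollary}
\begin{proof}
An equation with two nonzero coefficients is a permutation constraint, and an equation with one prescribes a label.
Equations with none are handled directly.
Replace each variable by $k+1$ copies, joined pairwise by equalities.
For a constraint on $u,w$, add a variable $p$, join it by equalities to the copies of $u$, and impose the constraint between $p$ and each copy of $w$.
For an equation prescribing a label to $u$, add a variable with that prescribed label, and join it by equalities to the copies of $u$.

Deleting at most $k$ copies has no effect, and deleting an added variable amounts to deleting its constraint.
Theorem~\ref{thm:kernel} therefore gives an equivalent instance of \DEL of size polynomial in $k$.
Both problems are NP-complete, apart from the trivial case $|\Sigma|=1$.
So this instance can be translated back in polynomial time.
\end{proof}

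It remains open whether the exponent in Theorem~\ref{thm:kernel} can be made independent of $d$.

\begin{thebibliography}{99}
\small
\bibitem{BG} H. Br\"onnimann and M. T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.}, 14, 1995.
\bibitem{CCHPP} R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.}, 45(4), 2016.
\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{CCJ} M. C. Cooper, D. A. Cohen, and P. G. Jeavons. Characterising tractable constraints. \emph{Artif. Intell.}, 65(2), 1994.
\bibitem{CKPPW} M. Cygan, S. Kratsch, M. Pilipczuk, M. Pilipczuk, and M. Wahlstr\"om. Clique cover and graph separation: New incompressibility results. \emph{ACM Trans. Comput. Theory}, 6(2), 2014.
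\bibitem{DJOOW} K. K. Dabrowski, P. Jonsson, S. Ordyniak, G. Osipov, and M. Wahlstr\"om. Almost consistent systems of linear equations. In \emph{SODA}, 2023.
\bibitem{ESW} E. Eiben, R. Sharma, and M. Wahlstr\"om. Quasi-polynomial-sized vertex multicut-mimicking networks and kernelization for Vertex Multiway Cut. arXiv:2611.07880, 2026.
\bibitem{FKS} M. L. Fredman, J. Koml\'os, and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.
\bibitem{Gallai} T. Gallai. Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 12:131--173.
\bibitem{GVY} N. Garg, V. V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2), 1996.
\bibitem{GT} A. Gupta and K. Talwar. Approximating unique games. In \emph{SODA}, 2006.
\bibitem{HK} E. C. Hols and S. Kratsch. A randomized polynomial kernel for subset feedback vertex set. \emph{Theory Comput. Syst.}, 62(1), 2018.
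\bibitem{IWY} Y. Iwata, M. Wahlstr\"om, and Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. \emph{SIAM J. Comput.}, 45(4), 2016.
\bibitem{IYY} Y. Iwata, Y. Yamaguchi, and Y. Yoshida. 0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms. In \emph{FOCS}, 2018. arXiv:1704.02700.
\bibitem{KK} T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
\bibitem{KW14} S. Kratsch and M. Wahlstr\"om. Compression via matroids: A randomized polynomial kernel for odd cycle transversal. \emph{ACM Trans. Algorithms}, 10(4), 2014.
\bibitem{KW20} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J. ACM}, 67(3), 2020.
\bibitem{DFVS} M. Kundu, D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Directed Feedback Vertex Set has no polynomial kernel. arXiv:2612.15451, 2026.
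\bibitem{Lovasz} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977.
\bibitem{Marx06} D. Marx. Parameterized graph separation problems. \emph{Theor. Comput. Sci.}, 351(3), 2006.
\bibitem{Marx09} D. Marx. A parameterized view on matroid optimization problems. \emph{Theor. Comput. Sci.}, 410(44), 2009.
\bibitem{Pap} G. Pap. Packing non-returning $A$-paths algorithmically. \emph{Discrete Math.}, 308(8), 2008.
\bibitem{W22} M. Wahlstr\"om. Quasipolynomial multicut-mimicking networks and kernels for multiway cut problems. \emph{ACM Trans. Algorithms}, 18(2), 2022.
\end{thebibliography}

\appendix
\section{Integral Packing of Conflicting Paths}\label{sec:packing}

When all constraints are permutations of a common label set, conflicting paths are the non-returning $A$-paths of Pap.
He showed that a maximum vertex-disjoint family of them can be found in polynomial time~\cite{Pap}.
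We reduce to this case by an alternating-path argument in the style of Gallai's reduction of $A$-paths to matchings~\cite{Gallai}.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Pad all domains to a common size of at least two, and let each permutation map new labels to new labels.
The conflicting paths do not change.

Let $t$ be the number of two-fans.
Replace each two-fan $(\varphi(u)=a)\vee(\varphi(w)=b)$ by a path $u,p,p',w$.
The new variables $p$ and $p'$ are added to $A$ with labels $a$ and $b$, respectively.
The edges $up$ and $p'w$ carry equalities.
The edge $pp'$ carries a permutation that does not take $a$ to $b$, so this edge is itself a conflicting path.
Let $\lambda$ and $\lambda'$ be the maximum numbers of disjoint conflicting paths before and after the replacement.
We show, constructively, that $\lambda'=\lambda+t$.

The key observation is the following.
A label $a'$ of $u$ forces a label through the two-fan if and only if $a'\ne a$, that is, if and only if continuing to $p$ gives a conflict.
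The label then forced at $w$ is $b$, which is the label forced from $p'$.
The same holds with the two sides exchanged.

Hence an original conflicting path that uses $j$ two-fans splits into $j+1$ disjoint conflicting paths in the new instance.
Each unused two-fan contributes its edge $pp'$.
This proves $\lambda'\ge\lambda+t$.

Conversely, take $\lambda'$ disjoint conflicting paths in the new instance.
Their pairs of ends form a matching $M_1$, and the $t$ pairs $\{p,p'\}$ form a matching $M_0$.
At least $\lambda'-t$ components of the multigraph formed by $M_0$ and $M_1$ are alternating paths that begin and end with $M_1$.
Their ends are not covered by $M_0$, so they lie in the original set $A$.
Along each such component, remove the new variables and join the packed paths by the corresponding two-fans.
By the observation and Lemma~\ref{lem:iyy}, the result is a conflicting path of the original instance.
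These paths are vertex-disjoint, so $\lambda\ge\lambda'-t$.
\end{proof}

\end{document}
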